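\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\ff}{\Vdash}
\newcommand{\ph}{\varphi}
\newcommand{\nno}{\textsc{nno}}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\hrel}[1]{\mathrel{\widehat{#1}}}
\newcommand{\qq}[1]{$\ulcorner$\textsf{#1}$\urcorner$}

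\title[Homogeneous universes]{Homogeneous universes and the recovery of a pretopos from material set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that every small Heyting pretopos is the category of sets of a sheaf model of membership-based set theory in which every formula is equivalent to a formula of Shulman's stack semantics. The model can be taken either well-founded, with a class of atoms, or free of atoms. Neither exponentials nor natural numbers are needed, and axioms such as power set and full separation hold in the model exactly when their structural counterparts hold in the pretopos. In particular, the well-founded model satisfies IZF with atoms precisely when the pretopos is an autological topos with a natural numbers object. We deduce that a pretopos is autological if and only if it is the category of small objects of a well-generated category of classes satisfying separation. This answers a question of Shulman.
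\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two established ways of extracting a membership-based, or \emph{material}, set theory from a topos. The older one, due to Cole~\cite{cole}, Mitchell~\cite{mitchell} and Osius~\cite{osius}, represents a set by the graph of its hereditary membership relation. Shulman~\cite{stack} freed this construction from the hypothesis of well-pointedness by carrying it out in the \emph{stack semantics}, an extension of the internal logic with quantifiers over all objects. His main theorem is that any $\Pi$-pretopos $\bS$ with a natural numbers object (\nno) interprets a material set theory with collection. The interpretation satisfies full separation if $\bS$ is \emph{autological}, meaning that every formula of the stack semantics is classified by a subobject. The well-pointed part of this work was published as~\cite{comparing}.

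In this interpretation every material statement is an elementary statement about $\bS$. The price is that part of $\bS$ is lost. Only those objects which embed in a well-founded extensional graph reappear as sets, and accordingly the theorem transfers axioms in one direction only. Moreover, exponentials and an \nno\ are needed in order to compare two graphs.

The second way, which goes back to Fourman~\cite{fourman} and Hayashi~\cite{hayashi} and was axiomatized by Joyal and Moerdijk~\cite{jm}, is to build a universe of sets inside or on top of the topos. It can be arranged to lose nothing. Awodey, Butz, Simpson and Streicher~\cite{abss-bsl,abss} realize every topos as the category of sets of a weak set theory with a class of atoms. The categories of ideals of Awodey--Forssell~\cite{af} and Awodey--Warren~\cite{aw} do the same for toposes and Heyting pretoposes respectively. Here the difficulty lies with the formulas, since an unbounded quantifier over such a universe need not express anything elementary about $\bS$. Full separation is obtained in~\cite{abss} from a \emph{superdirected} system of inclusions, a non-elementary structure which is available on cocomplete and realizability toposes. More recently, Helfer~\cite{helfer} has combined the two approaches to model IZF in a 2-topos; his sets are again hereditary ones, and a second, larger universe is assumed.

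The gap between the two methods is the subject of a question in~\cite[\S1]{stack}. The small objects of a well-generated category of classes with separation form an autological category. Does every autological topos arise in this way? Shulman announced a substitute using 2-categories of classes. He judged a 1-categorical answer unlikely, because it seemed to call for a definable rigidification of the self-indexing.

Our purpose is to show that the advantages of the two methods can be had together. Over \emph{any} small Heyting pretopos $\bS$ we construct a sheaf model $V$ of material set theory whose category of sets is \emph{all} of $\bS$, and in which \emph{every} formula is equivalent to a formula of the stack semantics (Theorem~\ref{thm:main}). There are two versions, one well-founded with atoms and one without atoms. Exponentiation, fullness, power set, choice, classical logic and full separation each hold in $V$ if and only if the structural counterpart holds in the stack semantics. Under Shulman's hypotheses, his model is the pure part of our well-founded one. Taking the definable classes of $V$, we then answer his question affirmatively (Corollary~\ref{cor:question}).

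The existence of some model with atoms whose category of sets is $\bS$ is known from the works just cited. What is new is the control over all formulas, and its consequences. The reason that such control is possible is that $V$ itself need not be definable; it is enough that it be \emph{homogeneous}. Finitely many elements of $V$ always lie in a small graph, and everything true of them can be read off from the possible extensions of that graph. This idea is borrowed from Fra\"\i ss\'e limits~\cite{fraisse} and Robinson's infinite forcing~\cite{robinson}, and in classical set theory it underlies Boffa's superuniversal models~\cite{boffa}. The work lies in amalgamating extensional graphs without excluded middle, power objects or natural numbers.

In \S\ref{sec:setting} we recall what we need from~\cite{stack} and state the main theorem. In \S\ref{sec:tame} we isolate a class of graphs that can be amalgamated in any Heyting pretopos. We build the universes in \S\ref{sec:universe}, verify their properties in \S\ref{sec:material}, and turn to categories of classes in \S\ref{sec:classes}. Unlike~\cite{stack}, we take the metatheory to be ZFC; large categories can be accommodated by a Grothendieck universe. All arguments inside the stack semantics are, of course, intuitionistic.

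\section{Set theories and the stack semantics}
\label{sec:setting}

Fix a small Heyting pretopos $\bS$. We identify it with the representables in $\Sh(\bS)$, the topos of sheaves for its coherent topology.

The \emph{language of categories} has variables for objects and arrows, and equality only between parallel arrows. We call its formulas \textbf{structural}. The stack semantics is a relation $U\ff\psi$, where $\psi$ has parameters in $\bS/U$. An equation is forced when it is true, $\bot$ when $U$ is initial, and a conjunction when both conjuncts are. A disjunction is forced when $U$ is a union of two subobjects forcing the respective disjuncts. An existential statement is forced when it has a witness over some $U'\epi U$. Implications and universal statements are tested over all $U'\to U$. We say that $\psi$ is \textbf{valid}, or holds \textbf{internally}, if $1\ff\psi$. Internally we call objects \emph{sets}, and arrows $1\to Z$ \emph{elements} of $Z$.

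Three structural schemas will be important. \emph{Collection} says that if each $z\in Z$ has a witness for some formula, then there are a surjection $Z'\epi Z$ and a $Z'$-indexed family of witnesses. \emph{Separation} says that $\{z\in Z\mid\psi(z)\}$ exists for every $\psi$. \emph{Well-founded induction} allows induction on arbitrary formulas along any well-founded relation; it follows from separation. We use the following results of~\cite[\S\S3--7]{stack}.
\begin{itemize}
\item[(S1)] Forcing is stable under pullback, descends along finite covers, and is sound for intuitionistic logic.
\item[(S2)] Internally, the sets form a constructively well-pointed Heyting pretopos satisfying collection. In particular, separation holds for $\Delta_0$-formulas, those which quantify only over elements of given sets.
\item[(S3)] A structure specified by a universal property exists internally if and only if it exists, stably under pullback, in the slices of $\bS$. This applies to local exponentials, power objects, complements and an \nno. Likewise, a subset which internally exists and is uniquely specified is given by an actual subobject.
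\item[(S4)] $\bS$ is autological if and only if separation is valid.
\item[(S5)] If $\bS$ is constructively well-pointed and satisfies collection, then $U\ff\psi$ if and only if $u^*\psi$ is true in $\bS$ for every $u\colon 1\to U$.
\end{itemize}

\textbf{Material} formulas are built from $=$, $\in$ and a predicate $\At$ for atoms. We require that $\At$ be decidable and that atoms have no elements. We restrict extensionality to non-atoms, and allow $\At$ in all schemas. The atoms need not form a set. Otherwise our axioms are those of~\cite[\S2]{stack}. Thus the \emph{core axioms} are extensionality, empty set, pairing, union, $\Delta_0$-separation, and a fragment of replacement. \emph{Collection} is taken in its strong form, which implies replacement, and \emph{foundation} is set-induction for $\Delta_0$-formulas. The theory IZFA consists of the core axioms with power set, full separation, collection, infinity and set-induction.

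\begin{defn}
  A \textbf{universe} over $\bS$ is a sheaf $V$ with subsheaves ${\in}\subseteq V\times V$ and $\At\subseteq V$. It \textbf{satisfies} a material sentence if that sentence holds in the internal logic of $\Sh(\bS)$. We call its non-atoms \textbf{$V$-sets}. If $V$ satisfies the core axioms, we write $\Set(V)$ for the category of those global elements of $V$ which are $V$-sets and functions between them.
\end{defn}

We extend the language of categories by a type of \emph{functions $Z\to V$} for each object $Z$. These can be precomposed with arrows and compared for equality, and $\in$ and $\At$ apply to functions $1\to V$. At stage $U$, with $Z\in\bS/U$, a function $Z\to V$ is an element of $V(Z)$. The new quantifiers are forced by the same clauses as the old ones. On material formulas this is the usual sheaf semantics.

\begin{lem}\label{lem:extended}
  Statement \textup{(S1)} holds for the extended language. Collection is valid for all its formulas, with witnesses which are objects, arrows or elements of $V$. Functions into $V$ are determined by their values. Finally, if for each $z\in Z$ there is a unique $v\in V$ with $\ph(z,v)$, then these are the values of a function $Z\to V$.
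\end{lem}
\begin{proof}
  In the inductions proving (S1), the new atomic formulas require only that $V$, $\in$ and $\At$ be sheaves. The new quantifiers require only that $V(Z+Z')=V(Z)\times V(Z')$.

  Suppose $U\ff\forall z\in Z\,\exists v\,\ph(z,v)$. Evaluating at the generic element of $Z$, which lives at stage $Z$, we get $p\colon Z'\epi Z$ and $f\in V(Z')$ with $Z'\ff\ph(p,f)$. At stage $U$ this $f$ is a function $Z'\to V$, and by stability $U\ff\forall z'\in Z'\,\ph(pz',fz')$. Other kinds of witness are collected in the same way. Evaluation at the generic element also shows that functions with the same values are equal. If the witnesses are unique, then $f$ coequalizes the kernel pair of $p$, and so it descends to $Z$.
\end{proof}

\begin{defn}
  A \textbf{graph} is a set $X$ of \textbf{nodes} with a relation $\prec$ and a complemented subset of \textbf{atoms}. If $x'\prec x$ we call $x'$ a \textbf{child} of $x$; atoms are required to have no children.
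  \begin{enumerate}
  \item $X$ is \textbf{extensional} if non-atoms with the same children are equal.
  \item $X$ is \textbf{well-founded} if every inductive subset is all of $X$. A subset is \emph{inductive} if it contains each node all of whose children it contains.
  \item An \textbf{initial segment} is a subset closed under passage to children.
  \item A \textbf{simulation} is a function $f$ which preserves and reflects atoms and maps the children of each $x$ onto the children of $f(x)$. An \textbf{embedding} is an injective simulation.
  \end{enumerate}
  The last definition also applies to functions $X\to V$, with $\in$ in place of $\prec$.
\end{defn}

Note that if $g$ and $gf$ are embeddings, then so is $f$. Also, if $f$ is a surjective simulation and $gf$ is a simulation, then $g$ is a simulation.

By \emph{Mostowski's principle} we mean that every well-founded extensional graph, possibly with atoms, is isomorphic to a transitive set. \emph{Boffa's axiom}~\cite{boffa,aczel} concerns pure sets. It says that for every embedding $c$ of a transitive set $t$ into an atomless extensional graph $Y$, there is an isomorphism $e$ from $Y$ to a transitive set such that $ec$ is the identity on $t$. For a structural formula $\psi$, let $\psi^\in$ be the material formula obtained by reading objects as non-atoms and arrows as functions. We can now collect our results in one statement.

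\begin{thm}\label{thm:main}
  Over any small Heyting pretopos $\bS$ there are universes $V_\wf$ and $V_\pure$ with the following properties, where $V$ stands for either of them.
  \begin{enumerate}
  \item\label{m:core} $V$ satisfies the core axioms, collection, and \qq{every set is contained in a transitive set}. Moreover, $V_\wf$ satisfies foundation and $V_\pure$ has no atoms.
  \item\label{m:equiv} $\Set(V)\simeq\bS$, and $\psi\Leftrightarrow\psi^\in$ is valid for every structural sentence $\psi$.
  \item\label{m:def} For each material sentence $\ph$ there is a structural sentence $\ph^*$, independent of $\bS$, such that $\ph\Leftrightarrow\ph^*$ is valid. The same is true of formulas with parameters, in the sense of Theorem~\ref{thm:def}.
  \item\label{m:iff} $V$ satisfies exponentiation iff $\bS$ is a $\Pi$-pretopos, power set iff $\bS$ is a topos, $\Delta_0$-classical logic iff $\bS$ is Boolean, and full separation iff $\bS$ is autological. It satisfies fullness, choice, or full classical logic iff the corresponding structural axiom is valid.
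  \item\label{m:wf} $V_\wf$ satisfies set-induction together with Mostowski's principle iff well-founded induction is valid.
  \item\label{m:pi} Suppose $\bS$ is a $\Pi$-pretopos with an \nno. Then $V$ satisfies infinity and transitive closures, and it satisfies induction iff structural induction is valid. Moreover, $V_\wf$ satisfies Mostowski's principle, and its pure sets form the model of~\cite[\S8]{stack}.
  \item\label{m:boffa} If $\bS$ is a topos, then $V_\pure$ satisfies Boffa's axiom.
  \end{enumerate}
\end{thm}

The proof occupies the next three sections.

\begin{rmk}
  One cannot ask for a single universe with the virtues of both. In a model with foundation, transitive closures and no atoms, every set embeds in an atomless well-founded extensional graph. Such graphs have no nontrivial automorphisms. Hence in the topos of $\mathbb{Z}/2$-sets they carry the trivial action, and the free orbit embeds in none of them.
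\end{rmk}

\section{Tame graphs}
\label{sec:tame}

This whole section takes place internally, so that (S2) is available. A union of extensional graphs need not be extensional. Repairing it calls for an inductive definition, which a general pretopos may be unable to perform. We therefore single out the graphs for which it can be performed.

\begin{defn}
  Let $R\subseteq X\times Y$ be a relation between graphs. We write $x\hrel{R}y$ if $x$ and $y$ are non-atoms, every child of $x$ is $R$-related to a child of $y$, and every child of $y$ is $R$-related to a child of $x$.
  \begin{enumerate}
  \item $R$ is \textbf{closed} if $\widehat R\subseteq R$.
  \item $R$ is a \textbf{bisimulation} if $x\mathrel{R}y$ implies that $x$ and $y$ are both atoms or that $x\hrel{R}y$. It is a \textbf{partial isomorphism} if it is also a partial bijection.
  \item The \textbf{closure} of $r\subseteq X\times Y$ is the least closed subset of $X\times Y$ containing $r$, if there is one.
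  \end{enumerate}
\end{defn}

If $R$ is the closure of $r$, then $r\cup\widehat R$ is a closed subset of $R$ containing $r$. Thus $R=r\cup\widehat R$, and in particular the closure of a bisimulation is a bisimulation. Bisimulations and partial isomorphisms restrict to products of initial segments. We say that $r$ \emph{has a closure on $X'\times Y'$} if its restriction to that product has one.

\begin{lem}\label{lem:local}
  Let $r\subseteq X\times Y$.
  \begin{enumerate}
  \item\label{l:restrict} If $R$ is the closure of $r$, and $X'$ and $Y'$ are initial segments, then $R$ restricts to the closure of $r$ on $X'\times Y'$.
  \item\label{l:glue} If every pair $(x,y)$ lies in a product of initial segments on which $r$ has a closure, then $r$ has a closure.
  \item\label{l:step} Let $X'\subseteq X$ contain all children of all nodes of $X$. If $r$ has a closure on $X'\times Y$, then $r$ has a closure. The same holds with the roles of $X$ and $Y$ exchanged.
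  \end{enumerate}
\end{lem}
\begin{proof}
  For~\ref{l:restrict}, the restriction of $R$ is certainly closed. Let $T\subseteq X'\times Y'$ be closed and contain the restriction of $r$. Then
  \[ \{(x,y)\in X\times Y\mid (x\in X'\wedge y\in Y')\Rightarrow x\mathrel{T}y\} \]
  is closed and contains $r$. It therefore contains $R$, so $T$ contains the restriction of $R$.

  For~\ref{l:glue}, collection gives a family of products $X_i\times Y_i$ of initial segments covering $X\times Y$, together with the closures $R_i$ of $r$ on them. By~\ref{l:restrict}, $R_i$ and $R_j$ agree on $(X_i\cap X_j)\times(Y_i\cap Y_j)$. Hence $R=\bigcup_i R_i$ restricts to $R_i$ for each $i$, and so it is closed and contains $r$. Any closed relation containing $r$ restricts to a closed relation on $X_i\times Y_i$. It therefore contains every $R_i$.

  For~\ref{l:step}, let $R'$ be the closure on $X'\times Y$. Regard it as a relation from $X$ to $Y$ and put $R=r\cup\widehat{R'}$. Then $R$ restricts to $R'$ on $X'\times Y$. As all children lie in $X'$, we have $\widehat R=\widehat{R'}\subseteq R$. A closed relation containing $r$ contains $R'$, hence also $\widehat{R'}$, and hence $R$.
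\end{proof}

We call a graph $P$ \textbf{collapsible} if its equality relation has a closure $E_P$. An extensional graph is collapsible, with $E_P$ equality.

\begin{lem}\label{lem:collapse}
  Let $P$ be collapsible. Then $E_P$ is an equivalence relation, the quotient $\ol P$ is an extensional graph, and $q\colon P\to\ol P$ is a simulation. If $P$ is well-founded or atomless, so is $\ol P$. If $j\colon P'\to P$ is an embedding, then $P'$ is collapsible and $j$ induces an embedding $\ol{P'}\to\ol P$. In particular, if $P'$ is extensional, then $qj$ is an embedding.
\end{lem}
\begin{proof}
  The relation $E=E_P$ is a reflexive bisimulation. It is symmetric because its converse is also closed and reflexive. For transitivity, let
  \[ T=\{(x,y)\mid \text{for all $z$, if $y\mathrel{E}z$ then $x\mathrel{E}z$}\}, \]
  which is reflexive. Suppose $x\hrel{T}y$ and $y\mathrel{E}z$. Since $y$ is a non-atom, $y\hrel{E}z$. Composing the two matchings of children gives $x\hrel{E}z$, and so $x\mathrel{E}z$. Thus $T$ is closed, and $E\subseteq T$ as required.

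  The quotient of a graph by an equivalence relation which is a bisimulation has a unique graph structure making the quotient map a simulation. If $qx$ and $qy$ are non-atoms with the same children, then $x\hrel{E}y$, so $qx=qy$. The preimage under $q$ of an inductive subset is inductive, so $\ol P$ inherits well-foundedness; it clearly inherits atomlessness. The assertions about $j$ follow from Lemma~\ref{lem:local}\ref{l:restrict}.
\end{proof}

\begin{defn}
  A graph $X$ is \textbf{tame} if it is extensional, and every partial isomorphism from $X$ to an extensional graph has a closure. We write $\cK_\wf$ for the class of well-founded tame graphs, and $\cK_\pure$ for the class of atomless tame graphs. The letter $\cK$ will denote either one. A graph is \textbf{locally in $\cK$} if each of its nodes lies in an initial segment belonging to $\cK$.
\end{defn}

Membership in $\cK$ is expressed by a structural formula. That formula has unbounded quantifiers, but we will never need to apply separation to it.

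\begin{lem}\label{lem:amalg}
  If $P$ is locally in $\cK$, then it is collapsible and $\ol P\in\cK$.
\end{lem}
\begin{proof}
  If $X$ and $X'$ are tame initial segments of $P$, equality restricts to a partial isomorphism from $X$ to $X'$, which has a closure. Thus $P$ is collapsible by Lemma~\ref{lem:local}\ref{l:glue}. By Lemma~\ref{lem:collapse}, each tame initial segment of $P$ embeds in $\ol P$, so $\ol P$ is covered by tame initial segments. A partial isomorphism from $\ol P$ to an extensional graph $Y$ has a closure on $X\times Y$ for each such segment $X$. A second use of Lemma~\ref{lem:local}\ref{l:glue} shows that $\ol P$ is tame. Finally, a graph covered by well-founded initial segments is well-founded, and one covered by atomless ones is atomless. Both properties pass to $\ol P$.
\end{proof}

\begin{lem}\label{lem:node}
  Let $X\in\cK$ and $B\subseteq X$. Then there are an embedding $c\colon X\to Y$ with $Y\in\cK$, and a non-atom of $Y$ whose children are exactly the elements of $c(B)$.
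\end{lem}
\begin{proof}
  Let $P=X+1$, where the new node is a non-atom whose children are the elements of $B$. Equality is closed on $X\times X$, and all children of nodes of $P$ lie in $X$. Two applications of Lemma~\ref{lem:local}\ref{l:step} show that $P$ is collapsible. Put $Y=\ol P$. By Lemma~\ref{lem:collapse}, $X$ embeds in $Y$, and its image contains all children of nodes of $Y$. Hence $Y$ is tame, by Lemma~\ref{lem:local}\ref{l:step} again. If $X$ is well-founded or atomless, so are $P$ and $Y$.
\end{proof}

\begin{lem}\label{lem:discrete}
  Any set $Z$ becomes a graph in $\cK_\wf$ if all its elements are declared atoms. It becomes a graph in $\cK_\pure$ if each element is declared a non-atom whose only child is itself.
\end{lem}
\begin{proof}
  Both graphs are extensional, and the first is well-founded. We show that any partial isomorphism $r$ from $Z$ to an extensional graph is already closed. In the first case $\widehat r$ is empty. In the second, suppose $z\hrel{r}y$. Since $r$ is single-valued, $y$ has exactly one child $y_0$, and $z\mathrel{r}y_0$. As $r$ is a bisimulation, $z\hrel{r}y_0$, so by the same argument the only child of $y_0$ is $y_0$. Extensionality gives $y=y_0$, and thus $z\mathrel{r}y$.
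\end{proof}

Under the usual hypotheses, tameness is no restriction.

\begin{prop}\label{prop:alltame}
  If $\bS$ is a topos, every extensional graph is tame. If $\bS$ is a $\Pi$-pretopos with an \nno, or if well-founded induction is valid, then every well-founded extensional graph is tame.
\end{prop}
\begin{proof}
  With power sets, the closure of $r$ is the intersection of the closed relations containing it. For the other two cases, let $X$ be well-founded and extensional, and let $r$ be a partial isomorphism from $X$ to an extensional graph $Y$.

  Assume well-founded induction. We show by induction that each $x\in X$ lies in an initial segment $X'$ such that $r$ has a closure on $X'\times Y$. If this holds for the children of $x$, collection gives a family of such segments covering those children. Their union $X''$ is again such a segment, by Lemma~\ref{lem:local}\ref{l:glue}. Then so is $X''\cup\{x\}$, by Lemma~\ref{lem:local}\ref{l:step}. This completes the induction, and $r$ has a closure by Lemma~\ref{lem:local}\ref{l:glue}.

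  Now assume local exponentials and an \nno. As in~\cite[\S6]{stack}, the nodes admitting a path to $x$ form a subset $X/x$, which is the least initial segment containing $x$. Since $X$ has no cycles, $X/x$ is the disjoint union of $\{x\}$ and $X_x=\bigcup_{x'\prec x}X/x'$. Call a simulation $f$ from an initial segment of $X$ to $Y$ \emph{admissible} if $z\mathrel{r}f(z)$ for every atom $z$ in its domain. Two admissible simulations agree on their common domain, by induction, since $r$ is single-valued and $Y$ is extensional. Using local exponentials, define
  \[ R=\{(x,y)\mid \text{$f(x)=y$ for some admissible $f\colon X/x\to Y$}\}. \]
  If $x\mathrel{r}y$, then $r$ restricts to such an $f$, so $r\subseteq R$. If $T\supseteq r$ is closed and $f$ is admissible, induction shows that $z\mathrel{T}f(z)$ for all $z$ in its domain. Hence $R\subseteq T$. Finally, suppose $x\hrel{R}y$. The admissible simulations on the sets $X/x'$, for $x'\prec x$, glue to one on $X_x$. This maps the children of $x$ onto those of $y$, so it extends to $X/x$ by $x\mapsto y$. Thus $R$ is closed.
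\end{proof}

\section{Constructing homogeneous universes}
\label{sec:universe}

We now step outside the stack semantics. A graph in $\bS/U$ can be regarded as a graph in $\bS$, and internally its fibers are then initial segments of it. By a \emph{$\cK$-graph over $U$} we mean a graph $Y$ in $\bS/U$ with $U\ff Y\in\cK$.

\begin{thm}\label{thm:exist}
  There is a universe $V$ with the following properties at every stage $U$.
  \begin{itemize}
  \item[(H1)] Any finitely many functions into $V$ factor through a single embedding $U^*X\to V$, where $X$ is a $\cK$-graph over $1$.
  \item[(H2)] Let $B$ be a graph over $U$, let $Y$ be a $\cK$-graph over $U$, and let $b\colon B\to V$ and $c\colon B\to Y$ be embeddings at stage $U$. Then there is an embedding $e\colon Y\to V$ at stage $U$ with $ec=b$.
  \end{itemize}
\end{thm}
\begin{proof}
  We use a form of the small object argument. Since $\bS$ may have no infinite colimits, we adjoin only finitely many families of graphs at a time.

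  A \emph{system} is a functor $D$ from a directed poset $I$ to the category of $\cK$-graphs over $1$ and embeddings. A \emph{problem} $\lambda$ for $D$ consists of an index $i_\lambda\in I$, an object $U_\lambda$, a graph $B_\lambda$ and a $\cK$-graph $Y_\lambda$ over $U_\lambda$, and embeddings
  \[ b_\lambda\colon B_\lambda\to U_\lambda^*D(i_\lambda),\qquad c_\lambda\colon B_\lambda\to Y_\lambda \]
  over $U_\lambda$. The problems form a set, because $\bS$ is small. Let $I'$ consist of the pairs $(i,F)$, where $i\in I$ and $F$ is a finite set of problems $\lambda$ with $i_\lambda\le i$. Ordered componentwise, $I'$ is directed.

  For $(i,F)\in I'$, form the graph
  \[ G(i,F)=D(i)+\coprod_{\lambda\in F}Y_\lambda \]
  in $\bS$. On its initial segment $D(i)+\coprod_\lambda c_\lambda(B_\lambda)$ there is a simulation $h$ to $D(i)$. It is the identity on $D(i)$, and on $c_\lambda(B_\lambda)$ it is induced by $b_\lambda$ and $D(i_\lambda)\to D(i)$. Declare two nodes of $G(i,F)$ equivalent if they are equal, or if $h$ is defined at both and takes the same value. This is an equivalence relation and a bisimulation, so its quotient $P(i,F)$ is a graph in $\bS$. The following facts hold internally.
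  \begin{itemize}
  \item The simulation $D(i)\to P(i,F)$ is injective.
  \item For $\lambda\in F$ and $u\in U_\lambda$, the simulation $(Y_\lambda)_u\to P(i,F)$ is injective, because $b_\lambda$ is injective on each fiber.
  \item If $(i,F)\le(i',F')$, the induced simulation $P(i,F)\to P(i',F')$ is injective. Indeed, $D(i)\to D(i')$ is injective, so the equivalence relation on $G(i',F')$ restricts to the one on $G(i,F)$.
  \end{itemize}
  By the first two, $P(i,F)$ is locally in $\cK$. By Lemma~\ref{lem:amalg} it is internally collapsible, and by (S3) the relation $E_{P(i,F)}$ is an actual subobject. Its quotient
  \[ D'(i,F)=\ol{P(i,F)} \]
  is therefore a $\cK$-graph over $1$. By the third fact and Lemma~\ref{lem:collapse}, $D'$ is a system. We have $D'(i,\emptyset)\cong D(i)$ naturally in $i$, so we may regard $D'$ as an extension of $D$ along $i\mapsto(i,\emptyset)$. By the second fact and Lemma~\ref{lem:collapse}, the induced map $Y_\lambda\to U_\lambda^*D'(i_\lambda,\{\lambda\})$ is an embedding over $U_\lambda$. By construction its composite with $c_\lambda$ is the map induced by $b_\lambda$. We say that it \emph{solves} $\lambda$.

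  Begin with the system consisting of the empty graph, iterate $D\mapsto D'$ countably often, and take the union. The result is a system $D$ in which every problem is solved, since each problem occurs at a finite step. Let $V$ be the colimit of the sheaves represented by the $D(i)$, and let $\in$ and $\At$ be the unions of their relations $\prec$ and their subobjects of atoms. Covers are finite, so directed colimits of sheaves are computed pointwise:
  \[ V(Z)=\operatorname*{colim}_i\,\bS(Z,D(i)). \]
  Thus any finitely many functions into $V$ factor through some $D(i)$. Since the transition maps are embeddings, it follows that each $D(i)\to V$ is an embedding. This proves (H1). In the situation of (H2), $b$ factors through some $U^*D(i)$, necessarily by an embedding. This defines a problem, and its solution gives $e$.
\end{proof}

We let $V_\wf$ and $V_\pure$ be the universes obtained from $\cK_\wf$ and $\cK_\pure$. Only (H1) and (H2) will be used from now on. Note that they imply the corresponding internal statements. Taking $B$ empty, we see also that every graph in $\cK$ embeds in $V$.

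\begin{defn}
  For a material formula $\ph(\vec x)$ we define a structural formula $\ph^*(X,\vec a)$, about a graph $X$ and nodes $\vec a$, by recursion.
  \begin{itemize}
  \item In atomic formulas, $=$, $\in$ and $\At$ become equality, $\prec$ and atomhood in $X$.
  \item The translation commutes with the connectives.
  \item $(\exists y\,\ph)^*(X,\vec a)$ is \qq{there are $Y\in\cK$, an embedding $c\colon X\to Y$ and $b\in Y$ such that $\ph^*(Y,c\vec a,b)$}.
  \item $(\forall y\,\ph)^*(X,\vec a)$ is \qq{for all $Y\in\cK$, all embeddings $c\colon X\to Y$ and all $b\in Y$, we have $\ph^*(Y,c\vec a,b)$}.
  \end{itemize}
  If $\ph$ is a sentence, $\ph^*$ is its translation at the empty graph.
\end{defn}

\begin{thm}\label{thm:def}
  For each material formula $\ph$, the following is valid: for every embedding $e\colon X\to V$ and all nodes $\vec a$ of $X$,
  \[ \ph(e\vec a)\iff\ph^*(X,\vec a). \]
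\end{thm}
\begin{proof}
  We use induction on $\ph$. An embedding preserves and reflects the atomic formulas, and the connectives are immediate.

  For the quantifiers, consider configurations consisting of a graph $Y\in\cK$, a node $b\in Y$, and embeddings $c\colon X\to Y$ and $e'\colon Y\to V$ with $e'c=e$. For any such configuration, the inductive hypothesis gives
  \[ \ph(e\vec a,e'b)\iff\ph^*(Y,c\vec a,b). \]
  Every $v\in V$ occurs as $e'b$ in some configuration: apply (H1) to $e$ and $v$, and recall that $c$ is an embedding because $e'$ and $e'c$ are. Conversely, every triple $(Y,c,b)$ as in the definition of the translation extends to a configuration, by (H2). Hence both the existential and the universal quantifications of the two sides are equivalent.
\end{proof}

By (H1), any finite list of parameters has the form $e\vec a$. So this proves Theorem~\ref{thm:main}\ref{m:def}.

\section{Material set theory in a homogeneous universe}
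\label{sec:material}

We prove the remaining parts of Theorem~\ref{thm:main} in a sequence of lemmas, arguing internally unless we say otherwise. By (H1), $\At$ is decidable and atoms have no elements. Extensionality also holds, since any two $V$-sets lie in one embedded extensional graph. An \textbf{enumeration} of a $V$-set $v$ is an injection $Z\to V$ whose values are exactly the elements of $v$.

\begin{lem}\label{lem:small}\
  \begin{enumerate}
  \item\label{s:image} For any $f\colon Z\to V$ there is a unique $V$-set whose elements are the values of $f$.
  \item\label{s:enum} Every $V$-set has an enumeration, and every set is the domain of an enumeration.
  \item\label{s:ddo} For functions $f_1,\dots,f_n\colon Z\to V$ and a material $\Delta_0$-formula $\ph$ with parameters, the subset $\{z\in Z\mid\ph(f_1z,\dots,f_nz)\}$ exists.
  \end{enumerate}
\end{lem}
\begin{proof}
  For~\ref{s:image}, factor $f$ through an embedding $X\to V$ with $X\in\cK$, and let $B\subseteq X$ be the image of $Z$. Take $c\colon X\to Y$ as in Lemma~\ref{lem:node}, and extend the embedding to $Y$ by (H2). The node supplied by that lemma is sent to the desired $V$-set.

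  For~\ref{s:enum}, if $v=e(x)$ for an embedding $e$, then $e$ restricted to the children of $x$ enumerates $v$. Any set admits an injection into $V$, by Lemma~\ref{lem:discrete} and (H2), and this is an enumeration by~\ref{s:image}.

  For~\ref{s:ddo}, factor the $f_k$ and the parameters through one embedding $e\colon X\to V$. Quantification over the elements of $e(x)$ amounts to quantification over the children of $x$. Thus $\ph$ is equivalent to a structural $\Delta_0$-formula, and (S2) applies.
\end{proof}

\begin{lem}
  Theorem~\ref{thm:main}\ref{m:core} holds.
\end{lem}
\begin{proof}
  Empty set and pairing follow from Lemma~\ref{lem:small}\ref{s:image} with $Z=0$ and $Z=1+1$. Let $v=e(x)$ for an embedding $e\colon X\to V$ with $X\in\cK$. The image of the set of children of children of $x$ is $\bigcup v$. The image of $X$ is a transitive set containing $v$. For $\Delta_0$-separation, cut down an enumeration of $v$ by Lemma~\ref{lem:small}\ref{s:ddo} and take its image.

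  For collection, suppose $\forall x\in v\,\exists y\,\ph(x,y)$, and let $m\colon Z\to V$ enumerate $v$. Lemma~\ref{lem:extended} gives $p\colon Z'\epi Z$ and $f\colon Z'\to V$ with $\ph(mpz',fz')$ for all $z'\in Z'$. The image of $f$ is the required $V$-set.

  If $\cK=\cK_\wf$ and $\ph$ is a $\Delta_0$-formula satisfying the hypothesis of set-induction, then $\{x\in X\mid\ph(ex)\}$ is an inductive subset of $X$. It is therefore all of $X$, and so $\ph(v)$ holds. If $\cK=\cK_\pure$, there are no atoms by (H1).
\end{proof}

\begin{lem}\label{lem:dict}
  Let $m\colon Z\to V$ and $m'\colon Z'\to V$ enumerate $v$ and $v'$. Then subsets of $Z\times Z'$ correspond bijectively to material relations from $v$ to $v'$, and functions $Z\to Z'$ correspond to material functions $v\to v'$, compatibly with composition. For any structural formula $\psi$, we have $\psi\Leftrightarrow\psi^\in$ at corresponding parameters.
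\end{lem}
\begin{proof}
  By Lemma~\ref{lem:extended}, $(z,z')\mapsto\langle mz,m'z'\rangle$ is a function $Z\times Z'\to V$, and it is injective. Taking images and preimages along it gives the first correspondence, by Lemma~\ref{lem:small}\ref{s:image} and~\ref{s:ddo}. This respects identities and composition, and preserves and reflects the property of being a function. The last assertion follows by induction on $\psi$, using Lemma~\ref{lem:small}\ref{s:enum} for the quantifiers over objects.
\end{proof}

\begin{lem}\label{lem:equiv}
  Theorem~\ref{thm:main}\ref{m:equiv} holds.
\end{lem}
\begin{proof}
  It remains to construct the equivalence, and for this we argue externally. For a global $V$-set $v$, let $|v|\subseteq V$ be the subsheaf of its elements. By (H1), $v$ is the image of a global node of a graph in $\bS$, and $|v|$ is represented by the subobject of children of that node. A global material function $v\to w$ is a functional relation from $|v|$ to $|w|$, so it defines a morphism of sheaves. We thus have a faithful functor $\Set(V)\to\bS$.

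  An element of a sheaf which internally exists and is unique is a global element. Hence the functor is full, by Lemma~\ref{lem:dict}. For $Z\in\bS$, Lemma~\ref{lem:discrete} gives an actual $\cK$-graph structure on $Z$, and (H2) gives an actual monomorphism $Z\to V$. By Lemma~\ref{lem:small}\ref{s:image}, its image is $|v|$ for a global $v$.
\end{proof}

\begin{lem}
  Theorem~\ref{thm:main}\ref{m:iff} holds.
\end{lem}
\begin{proof}
  By (S3) and (S4), it suffices to show that each material axiom in the list is internally equivalent to its structural version. In~\cite[\S\S3--4]{stack} it is shown, over the core axioms, that each material axiom implies $\psi^\in$ for the corresponding structural axioms $\psi$. Those proofs are intuitionistic and are not affected by atoms. Together with Lemma~\ref{lem:dict}, this gives one direction. For the other, let $Z$ and $Z'$ enumerate $v$ and $v'$.

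  Each element of $(Z')^Z$ determines a unique material function $v\to v'$, and all such functions arise. By Lemma~\ref{lem:extended} they are the values of a function $(Z')^Z\to V$, so they form a $V$-set. This proves exponentiation. Power set and fullness are proved in the same way, starting from $PZ$ and from a full family of entire relations respectively.

  By Lemma~\ref{lem:small}\ref{s:ddo}, a material $\Delta_0$-formula is equivalent to the inhabitedness of a subset of $1$. So Booleanness implies $\Delta_0$-classical logic. Full classical logic transfers by Theorem~\ref{thm:def}.

  Now let $e\colon X\to V$ be an embedding with $v=e(x)$. If the elements of $v$ are inhabited, the projection from $\{(x'',x')\mid x''\prec x'\prec x\}$ to the children of $x$ is surjective. A section of it gives a choice function for $v$. Finally, given $\ph(y,\vec w)$, choose $e$ so that also $\vec w=e\vec a$. Structural separation provides
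  \[ \{x'\in X\mid x'\prec x\wedge\ph^*(X,x',\vec a)\}. \]
  By Theorem~\ref{thm:def}, its image under $e$ is $\{y\in v\mid\ph(y,\vec w)\}$.
\end{proof}

\begin{lem}
  Theorem~\ref{thm:main}\ref{m:wf} and~\ref{m:boffa} hold.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:dict}, material graphs correspond to structural ones. Under this correspondence, isomorphisms with transitive sets correspond to embeddings into $V$. If $\bS$ is a topos, all atomless extensional graphs lie in $\cK_\pure$ by Proposition~\ref{prop:alltame}. Boffa's axiom is then an instance of (H2).

  Let $V=V_\wf$, and suppose well-founded induction is valid. Mostowski's principle follows from Proposition~\ref{prop:alltame} and (H2). For set-induction on $\ph$, place the parameters and a given $v$ in an embedded graph $X\in\cK_\wf$. By Theorem~\ref{thm:def}, it suffices to apply well-founded induction on $X$ to $\ph^*$.

  Conversely, assume set-induction and Mostowski's principle. Let $\prec$ be a well-founded relation on $Z$, and let $\psi(z)$ satisfy the hypothesis of well-founded induction. Regard the elements of $Z$ as non-atoms, and give each of them a new atom of its own as an additional child. The resulting graph $Z+Z$ is well-founded and extensional, so it has an embedding $e$ into $V$. The restriction of $e$ to the non-atoms enumerates a $V$-set $t$. By Lemma~\ref{lem:dict}, $\psi(z)$ is equivalent to $\theta(ez)$ for a material formula $\theta$ with parameters. Set-induction applied to $y\in t\Rightarrow\theta(y)$ now gives $\psi(z)$ for all $z$.
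\end{proof}

\begin{lem}
  Theorem~\ref{thm:main}\ref{m:pi} holds.
\end{lem}
\begin{proof}
  By Proposition~\ref{prop:alltame}, all well-founded extensional graphs are tame, so $V_\wf$ satisfies Mostowski's principle. In particular, the atomless graph $(N,<)$ lies in both classes $\cK$, and so has an embedding $e$ into $V$. Its image $\omega$ contains $\emptyset$ and is closed under successor. If $w$ is another such $V$-set, then $\{n\mid en\in w\}$ exists by Lemma~\ref{lem:small}\ref{s:ddo}, and it is all of $N$. This proves infinity. The two induction schemas are equivalent by Theorem~\ref{thm:def} and Lemma~\ref{lem:dict}.

  Let $e\colon X\to V$ be any embedding. The preimage of a transitive $V$-set is an initial segment of $X$, so it contains $X/x$ whenever it contains $x$. Hence the image of $\bigcup_{x'\prec x}X/x'$ is the transitive closure of $e(x)$. Similarly, the image of $X/x$ is the least transitive $V$-set having $e(x)$ as an element.

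  Call an element of $V_\wf$ \emph{pure} if it belongs to a transitive $V$-set containing no atoms. The sets of the model in~\cite{stack} are the atomless well-founded extensional graphs $X$ with a root $\star$ such that $X=X/\star$. Equality is isomorphism, and the elements of $X$ are the graphs isomorphic to $X/x$ for some $x\prec\star$. Such an $X$ has an embedding $e$ into $V_\wf$, which is unique by induction and extensionality. Put $\rho(X)=e(\star)$. By the previous paragraph, the values of $\rho$ are exactly the pure sets, and $X$ is determined up to isomorphism by $\rho(X)$. The elements of $\rho(X)$ are the $\rho(X/x)$ for $x\prec\star$. Thus $\rho$ preserves and reflects equality and membership, and the two interpretations agree on all formulas.
\end{proof}

All parts of Theorem~\ref{thm:main} are now established. We record two special cases.

\begin{cor}\label{cor:izfa}
  $V_\wf$ satisfies IZFA if and only if $\bS$ is an autological topos with an \nno. In that case $V_\pure$ is a model of pure IZF with set-induction replaced by Boffa's axiom. Both models have $\bS$ as their category of sets.
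\end{cor}
\begin{proof}
  Since separation implies well-founded induction, everything follows from Theorem~\ref{thm:main} except the necessity of an \nno. For this, infinity and exponentiation yield an \nno\ in the category of $V$-sets~\cite[\S3]{stack}, and we apply Theorem~\ref{thm:main}\ref{m:equiv} and (S3).
\end{proof}

In the classical case we obtain ordinary two-valued models. The analogous characterization for ZF in~\cite[\S6]{stack} requires every object to embed in a well-founded extensional graph, as happens under the axiom of choice.

\begin{cor}
  For a small category $\bS$, the following are equivalent.
  \begin{enumerate}
  \item\label{c:1} $\bS$ is a well-pointed topos with an \nno\ which satisfies collection.
  \item\label{c:2} $\bS$ is equivalent to the category of sets of a model of IZFA with classical logic.
  \item\label{c:3} $\bS$ is equivalent to the category of sets of a model of ZF without foundation, with collection and Boffa's axiom.
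  \end{enumerate}
\end{cor}
\begin{proof}
  Each of~\ref{c:2} and~\ref{c:3} implies~\ref{c:1}, by the arguments of~\cite[\S\S3,~5]{stack}. Assume~\ref{c:1}. Our metatheory being classical, $\bS$ is constructively well-pointed and satisfies separation~\cite[\S\S3,~5]{stack}. By (S5), separation and full classical logic are valid. So both universes satisfy the theories of Corollary~\ref{cor:izfa} with classical logic.

  We claim that a material formula with parameters in $V(1)$ is true in the structure $V(1)$ if and only if $1$ forces it. By classical logic, it suffices to treat atomic formulas, $\wedge$, $\neg$ and $\exists$. The first two cases are immediate. Negation follows from excluded middle, since $1$ is indecomposable and not initial. Existential quantification follows since $1$ is projective. Thus $V_\wf(1)$ and $V_\pure(1)$ are the required models.
\end{proof}

\section{Categories of classes}
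\label{sec:classes}

We recall the definitions of~\cite[\S10]{stack}. Let $\bC$ be a positive Heyting category with a distinguished map $\pi$. A map is \textbf{small} if its pullback along some regular epimorphism is a pullback of $\pi$. One calls $\bC$ a \textbf{category of classes} if the following hold.
\begin{itemize}
\item[(C1)] If $g$ is small, then $gf$ is small if and only if $f$ is.
\item[(C2)] In each slice $\bC/A$, the small maps are closed under finite limits, finite coproducts, images and dual images.
\item[(C3)] Small maps are exponentiable.
\end{itemize}
It is \textbf{well-generated} by small objects if these form a strong generator and, for each small $Z$, the following hold: every cover of $Z$ is refined by a cover with small domain; every decomposition $Z=A\cup B$ is refined by one into small subobjects; and $Z$ is initial if it maps to $0$. It satisfies \textbf{separation} if all monomorphisms are small. It is proved in~\cite[\S10]{stack} that the small objects of a well-generated category of classes satisfying separation form an autological category.

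Let $V$ be either of our universes. A \textbf{class} is a subsheaf of $V$ defined by a material formula with parameters in $V(1)$. Let $\bC$ be the category of classes in this sense, together with those morphisms of sheaves whose graphs are similarly definable. Let $\pi$ be the projection from $\{\langle x,y\rangle\mid x\in y\}$ to the class of $V$-sets. Passing to definable classes is a standard device~\cite{simpson,abss,aw}; the point here is which universe it is applied to.

\begin{thm}\label{thm:classes}
  $\bC$ is a well-generated category of classes, and its category of small objects is equivalent to $\bS$. It has powerclass objects and small diagonals, quotients of small maps are small, and every object embeds in $V$. It satisfies separation if and only if $\bS$ is autological.
\end{thm}
\begin{proof}
  Using ordered pairs and the tags $\emptyset$ and $\{\emptyset\}$, we can define the finite limits, finite coproducts, images, unions and dual images of $\Sh(\bS)$ on classes. The maps supplied by their universal properties are definable as well. Thus $\bC$ is a positive Heyting category, and its inclusion in $\Sh(\bS)$ is conservative and preserves this structure.

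  A map $f\colon X\to A$ is small if and only if $V$ satisfies \qq{each fiber of $f$ is a set}. Indeed, if this holds, then $f$ is the pullback of $\pi$ along the definable map sending $a$ to its fiber. Conversely, each fiber of a small map is in definable bijection with a set, and so is a set by replacement.

  Replacement also shows that a definable map restricted to a set is a set-function. Now (C1) follows from replacement and union in one direction, and from $\Delta_0$-separation in the other. Condition (C2) holds because the operations in question can be performed fiberwise on sets and set-functions, using the core axioms. For (C3), let $f\colon X\to A$ be small and let $g\colon Y\to X$. Take $\Pi_f g$ to be the class of pairs $\langle a,s\rangle$, where $a\in A$ and $s$ is a set-function which is a section of $g$ over $f^{-1}(a)$. Transposes exist by replacement. The powerclass $P_sX$ is the class of $V$-sets contained in $X$. Diagonals are small by $\Delta_0$-separation, and quotients of small maps are small by replacement.

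  The small objects are the classes $|v|$ for global $V$-sets $v$. If $X$ is any class, then the graph of any morphism of sheaves $|v|\to X$ is a global $V$-set, by Lemma~\ref{lem:small}\ref{s:image}. So the morphism is definable, with that set as a parameter. Together with Lemma~\ref{lem:equiv}, this shows that the small objects form a category equivalent to $\bS$, and that $\bC(Z,X)=X(Z)$ for $Z\in\bS$. Hence the small objects are a strong generator. An epimorphism of sheaves onto $Z$ has a section over a cover of $Z$ in $\bS$, and a decomposition of $Z$ into two subsheaves is refined by a decomposition in $\bS$. As the initial object is strict, $\bC$ is well-generated.

  If $\bS$ is autological, $V$ satisfies full separation by Theorem~\ref{thm:main}\ref{m:iff}. Each fiber of the inclusion of a subclass is a definable subclass of a singleton, and is therefore a set. So all monomorphisms are small. The converse is the result of~\cite{stack} quoted above.
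\end{proof}

\begin{cor}\label{cor:question}
  A small Heyting pretopos is autological if and only if it is equivalent to the category of small objects of a well-generated category of classes satisfying separation.\qed
\end{cor}

\begin{rmk}
  The corollary needs no completeness or other size hypothesis beyond smallness; it applies, for instance, to countable autological toposes. We do not claim that $\bC$ is exact, which the definition in~\cite{stack} does not require. Nor have we produced a definable rigidification of the self-indexing. The class of $V$-sets is a rigidification, but it is built by an external construction. What is definable, by Theorem~\ref{thm:def}, is the truth of each formula about it, and separation asks for no more than this.
\end{rmk}

\end{document}
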